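# One fold by stability: a short proof of the Figalli–Mooney theorems on d-cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli and Mooney proved that a conically deformed elastic sheet, pushed slightly into a hollow cylinder, lifts from the rim on exactly one arc, whose length tends to a number ℓ₀ ∈ (2.42, 2.43). They also derived the conical model by Γ-convergence. We give short, self-contained proofs of both theorems. The main observation is that two folds are unstable, because one can grow at the expense of the other. This applies directly to the nonlinear problem and needs no classification of multi-fold solutions.

## 1. Introduction

### 1.1 The theorems

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and
$$Y_\epsilon=\{\gamma\in W^{2,2}(\mathbb T;\mathbb S^2):\ |\gamma'|=1,\ \gamma\cdot e_3\ge\epsilon\},\qquad F(\gamma)=\int_{\mathbb T}\kappa^2,$$
where $\kappa=\gamma''\cdot(\gamma\times\gamma')$ is the geodesic curvature.

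**Theorem A** ([FM, second main theorem]). *There are universal constants $\epsilon_0,C>0$ such that, for $0<\epsilon<\epsilon_0$, every minimizer $\gamma_\epsilon$ of $F$ in $Y_\epsilon$ satisfies $\|\gamma_\epsilon\cdot e_3\|_{C^{2,1}}\le C\epsilon$ and can be parametrized as*
$$\theta\mapsto\big(\sqrt{1-\alpha(\theta)^2}\cos\theta,\ \sqrt{1-\alpha(\theta)^2}\sin\theta,\ \alpha(\theta)\big),\qquad \|\alpha\|_{C^{2,1}(\mathbb T)}\le C\epsilon .$$
*The set $I_\epsilon=\{\alpha>\epsilon\}$ is a single open interval, and $|I_\epsilon|\to\ell_0\in(2.42,2.43)$ as $\epsilon\to0$. Here $\ell_0=2s$, where $(s,\Lambda)$ is the unique solution in $(0,\pi/2)\times(1,\infty)$ of*
$$\Lambda s-\arctan(\Lambda\tan s)=\pi,\qquad \Lambda^2\big(2\pi+2(\tan s-s)-s\tan^2s\big)=2\pi+\tan s-s .$$

For the second theorem, let $B_1\subset\mathbb R^2$ be the unit disk. Give
$$X=\{y\in W^{1,4}(B_1;\mathbb R^3):\ y(0)=0,\ |y|=1\text{ on }\partial B_1\}$$
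the $W^{1,4}$ norm topology. With $O(2,3)=\{P\in\mathbb R^{3\times2}:P^TP=I\}$, set
$$\overline E_h(y)=\frac1{h^2|\log h|}\int_{B_1}\Big(h^2|D^2y|^2+\operatorname{dist}^2(Dy,O(2,3))\Big)$$
for $y\in X\cap W^{2,2}(B_1)$. Set
$$\overline E_0(y)=\frac1{\log2}\int_{B_1\setminus B_{1/2}}|D^2y|^2$$
if $y\in X\cap W^{2,2}(B_1\setminus B_{1/2})$ is a one-homogeneous isometry. Both functionals are $+\infty$ elsewhere on $X$. Let $X_\epsilon\subset X$ consist of the maps whose image avoids the obstacle $\{\xi\in\mathbb R^3:\xi_1^2+\xi_2^2>1-\epsilon^2,\ \xi_3<\epsilon\}$.

**Theorem B** ([FM, first main theorem]). *As $h\to0$, $\overline E_h$ Γ-converges to $\overline E_0$ on $X$, and also on $X_\epsilon$.*

### 1.2 Previous work

Cerda and Mahadevan [CM1, CM2] found the one-fold shape by solving the linearized equations and comparing energies numerically. Olbermann [O] derived the linearized problem as a Γ-limit and gave necessary conditions for its minimizers. Brandman, Kohn and Nguyen [BKN] and Müller and Olbermann [MO] found the leading term of the sheet energy for a fixed boundary curve and a pinned centre. Conti and Dondl [CD] recently proved the $h^2|\log h|$ lower bound for a different problem, a clamped sheet with a free centre.

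Theorems A and B are due to Figalli and Mooney [FM], and I know of no proofs other than theirs. Their proof of Theorem A has four main parts:

1. a vector-valued Euler–Lagrange inequality, from a multiplier theorem for convex cones;
2. a nine-step ODE argument bounding the multiplier and the $C^{2,1}$ norm;
3. a geometric lower bound for the length of every fold;
4. an analysis of linearized solutions with any number of folds, ending in numerical comparisons of their energies.

### 1.3 What is new

Only the proofs are new. Write $u=\epsilon^{-1}\gamma\cdot e_3\ge1$.

- **An explicit multiplier.** The variation $u-1$ is compatible with the obstacle for both signs, and is transversal to the length constraint. It gives a formula for the multiplier, and hence a bound. This replaces parts 1 and 2.
- **One fold by stability.** The restriction of $u-1$ to any fold, however short, has negative second variation. There is only one constraint, so there is only one fold. This removes part 3 and the multi-fold analysis in part 4.
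- **No numerical energy comparisons.** A torque balance shows that the fold is shorter than $\pi$, and the remaining candidates are ordered by monotonicity. Decimals are used only to verify $2.42<\ell_0<2.43$.
- **Interpolation and averaging.** For Theorem B, one interpolation inequality and one use of Jensen's inequality replace the geometric oscillation lemmas and the selection of good radii in [FM].

Several ingredients are borrowed. The use of disjointly supported test functions follows the proof of Courant's nodal domain theorem. That one bump is cheaper than several was shown for a related problem on the line by Wojtowytsch [W], using an exact scaling that is not available here. The explicit formulas in Section 3 go back to [CM1, CM2, O, FM], and [FM] also use monotonicity to determine the one-fold solution. The identity along rays and the upper bound construction in Section 5 come from [BKN, MO].

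Everything needed is proved below, apart from textbook facts.

## 2. A scalar problem

In Sections 2–4, integrals without limits are over $\mathbb T$, and $H^2=W^{2,2}(\mathbb T)\subset C^1(\mathbb T)$. The arclength variable is $x$.

Let $\gamma\in Y_\epsilon$, $N=\gamma\times\gamma'$ and $z=\gamma\cdot e_3$. The frame $(\gamma,\gamma',N)$ is orthonormal, and $\gamma''+\gamma=\kappa N$. Hence
$$z''+z=\kappa N_3,\qquad N_3^2=1-z^2-z'^2,\qquad N_3=(1-z^2)\theta', \tag{1}$$
where $\theta$ is the longitude of $\gamma$, defined when $|z|<1$.

Accordingly, for $\epsilon^2(u^2+p^2)<1$, define
$$a_\epsilon(u,p)=\frac1{1-\epsilon^2(u^2+p^2)},\qquad b_\epsilon(u,p)=\frac2{\epsilon^2}\Big(1-\frac{\sqrt{1-\epsilon^2(u^2+p^2)}}{1-\epsilon^2u^2}\Big),$$
and
$$J_\epsilon(u)=\int a_\epsilon(u,u')\,(u''+u)^2,\qquad G_\epsilon(u)=\int b_\epsilon(u,u').$$

Call $u\in H^2$ *admissible* if $u\ge1$, $\epsilon^2(u^2+u'^2)<1$ and $G_\epsilon(u)=0$. An admissible $u$ defines a curve on the sphere with height $z=\epsilon u$ and longitude given by
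$$\theta'=\frac{\sqrt{1-z^2-z'^2}}{1-z^2}=1-\frac{\epsilon^2}2\,b_\epsilon(u,u'). \tag{2}$$
This curve has unit speed, and it closes up because $\int\theta'=2\pi$. So it lies in $Y_\epsilon$, and by (1) its energy is $\epsilon^2J_\epsilon(u)$.

The functions $a_\epsilon,b_\epsilon$ are smooth in $(\epsilon^2,u,p)$ up to $\epsilon=0$, with $a_0=1$ and $b_0=p^2-u^2$. Therefore
$$J_\epsilon=J_0+O(\epsilon^2),\quad G_\epsilon=G_0+O(\epsilon^2)\qquad\text{in $C^2$ on bounded subsets of $H^2$}, \tag{3}$$
where
$$J_0(u)=\int(u''+u)^2,\qquad G_0(u)=\int(u'^2-u^2).$$
Since $\int(u''+u)=\int u$, every $u\in H^2$ satisfies
$$DJ_0(u)[u-1]=2J_0(u)-2\int u,\qquad DG_0(u)[u-1]=2G_0(u)+2\int u, \tag{4}$$
and, by Cauchy–Schwarz,
$$J_0(u)\ge\frac1{2\pi}\Big(\int u\Big)^2. \tag{5}$$

## 3. One-fold profiles

Let $L_\Lambda=(\partial_x^2+\Lambda^2)(\partial_x^2+1)$. A *profile* with parameters $0<s<\pi/2$ and $\Lambda>1$ is a function $u\in C^2(\mathbb T)$ such that $G_0(u)=0$ and
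$$L_\Lambda u=0\ \text{ for }|x|<s,\qquad u=1\ \text{ for }s\le|x|\le\pi . \tag{6}$$

**Lemma.** *There is a unique profile $U$ with least $J_0$, and it satisfies $U\ge1$. Its parameters $(s_1,\Lambda_1)$ are the unique solution of the system in Theorem A, and $1.21<s_1<1.215$.*

**Proof.** *Solving the equation.* Let $u\in C^2(\mathbb T)$ satisfy (6). Put $t=\tan s$, $k=u''+u$ and $w=u''+\Lambda^2u$.

On $[-s,s]$ we have $w''+w=0$ and $w(\pm s)=\Lambda^2$, so $w=\Lambda^2\cos x/\cos s$. Thus $u(x)-u(-x)$ solves $f''+\Lambda^2f=0$ with zero Cauchy data at $s$, and $u$ is even. So $k$ is an even solution of $k''+\Lambda^2k=0$ with $k(s)=1$. It follows that $\cos\Lambda s\ne0$ and, on $[-s,s]$,
$$k=\frac{\cos\Lambda x}{\cos\Lambda s},\qquad(\Lambda^2-1)\,u=w-k=\Lambda^2\frac{\cos x}{\cos s}-\frac{\cos\Lambda x}{\cos\Lambda s}. \tag{7}$$
This formula always gives $u(\pm s)=1$ and $u''(\pm s)=0$. Hence it defines a $C^2$ solution of (6) exactly when $u'(s)=0$, that is, when $\tan\Lambda s=\Lambda t$. Equivalently,
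$$\Phi(s,\Lambda):=\Lambda s-\arctan(\Lambda\tan s)\in\pi\mathbb Z. \tag{8}$$

*The constraint.* For such a solution, (7) gives
$$\int k=2(\pi+t-s),\qquad J_0(u)=\int k^2=2\pi+t-s+\Lambda^2st^2 .$$
Multiply $k''+\Lambda^2k=0$ by $u-1$ and integrate by parts on $(-s,s)$. Since $\int ku=-G_0(u)$, we obtain
$$0=\int k\,\big(u''+\Lambda^2(u-1)\big)=J_0(u)-\Lambda^2\int k-(\Lambda^2-1)G_0(u).$$
So $G_0(u)=0$ is equivalent to
$$J_0(u)=2\Lambda^2(\pi+t-s), \tag{9}$$
and hence to
$$\Lambda^2g(s)=2\pi+t-s,\qquad g(s):=2\pi+2(t-s)-st^2. \tag{10}$$

*Monotonicity.* We have $g'=t(1+t^2)(\sin s\cos s-2s)<0$, so $g$ decreases from $2\pi$ to $-\infty$ on $(0,\pi/2)$. Let $s_c$ be its zero. Then (10) says that $s<s_c$ and $\Lambda=\Lambda(s)$, where $\Lambda(s)$ increases from $1$ to $\infty$ on $(0,s_c)$. Moreover, for $\Lambda>1$,
$$\partial_s\Phi=\frac{\Lambda(\Lambda^2-1)t^2}{1+\Lambda^2t^2}>0,\qquad\partial_\Lambda\Phi=s-\frac t{1+\Lambda^2t^2}>s-\sin s\cos s>0 .$$
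Thus $\Psi(s):=\Phi(s,\Lambda(s))$ increases strictly from $0$ to $\infty$. The profiles therefore correspond to the points $s_1<s_2<\cdots$ with $\Psi(s_n)=n\pi$. By (9), their energies increase strictly with $n$. Let $U$ be the first one.

*The inequality $U\ge1$.* For $(s,\Lambda)=(s_1,\Lambda_1)$ we have $\Lambda s\in(\pi,3\pi/2)$, so $\cos\Lambda s<0$. On $[0,\pi/\Lambda]$, (7) expresses $U$ as a sum of two decreasing functions. On $(\pi/\Lambda,s)$ we have $k'<0$. Since $(U')''+U'=k'$ and $U'(s)=U''(s)=0$, on that interval
$$U'(x)=\int_x^s\sin(\sigma-x)\,k'(\sigma)\,d\sigma<0 .$$
So the even function $U$ decreases on $[0,s]$ to $U(s)=1$.

*The value of $s_1$.* We use $2.65<\tan1.21<2.66$ and $2.69<\tan1.215<2.70$. These give $g(1.21)>0.60$ and $0<g(1.215)<0.47$, and then
$$\Lambda(1.21)^2<\frac{7.74}{0.60}<3.6^2,\qquad\Lambda(1.215)^2>\frac{7.75}{0.47}>4^2 .$$
Since $\arctan9>\frac\pi2-\frac19$, we conclude that
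$$\Psi(1.21)<\Phi(1.21,3.6)<4.356-\arctan9<\pi<4.86-\frac\pi2<\Psi(1.215).\qquad\square$$

## 4. Proof of Theorem A

Let $\gamma$ be a minimizer in $Y_\epsilon$, with $\epsilon$ small, and put $u=\epsilon^{-1}\gamma\cdot e_3$. All constants, including those in $O(\cdot)$, are universal.

### Step 1. Reduction to the scalar problem

By (4), the function $\tau\mapsto G_0(U+\tau(U-1))$ has a simple zero at $\tau=0$. By (3) and the intermediate value theorem, there are $\tau_\epsilon\to0$ such that $U+\tau_\epsilon(U-1)$ is admissible. Hence
$$\epsilon^{-2}F(\gamma)\le J_0(U)+o(1). \tag{11}$$

By (1), this gives $\|u''+u\|_{L^2}\le C$. Since $u$ is positive, also $\|u\|_{L^1}=\int(u''+u)\le C$. The second bound controls the Fourier modes $\pm1$ of $u$, and the first controls all the others. So
$$\|u\|_{H^2}\le C .$$

Now (1) gives $N_3^2=1+O(\epsilon^2)$. After reversing the orientation if necessary, $N_3>0$, so (2) holds. The number $\int\theta'=2\pi+O(\epsilon^2)$ is a multiple of $2\pi$, and therefore equals $2\pi$. Thus $u$ is admissible, $F(\gamma)=\epsilon^2J_\epsilon(u)$, and $u$ minimizes $J_\epsilon$ among admissible functions.

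### Step 2. First and second variations

Let $v=u-1\ge0$ and $\Omega=\{v>0\}$. By (3), $G_0(u)=O(\epsilon^2)$. Since $G_0(1)=-2\pi$, the set $\Omega$ is nonempty. By (3) and (4),
$$DG_\epsilon(u)[v]=2\int u+O(\epsilon^2)\ge1 .$$
Define
$$\lambda=\frac{DJ_\epsilon(u)[v]}{DG_\epsilon(u)[v]},\qquad\mathcal L=J_\epsilon-\lambda G_\epsilon,$$
so that $D\mathcal L(u)[v]=0$. By (3)–(5) and $\int u\ge2\pi$, we may define $\Lambda>0$ by
$$\Lambda^2:=1+\lambda=\frac{J_0(u)}{\int u}+O(\epsilon^2)\in\Big[\frac12,\,C\Big]. \tag{12}$$

Given $\varphi\in H^2$, the implicit function theorem provides a smooth function $\tau(t)$, with $\tau(0)=0$, such that
$$u_t=1+(1+\tau(t))\,v+t\varphi$$
satisfies $G_\epsilon(u_t)=0$ for small $|t|$. If also $u_t\ge1$, then $\mathcal L(u_t)\ge\mathcal L(u)$ by minimality. We use this in two ways.

First, if $\varphi\ge0$, then $u_t\ge1$ for small $t\ge0$, and so $D\mathcal L(u)[\varphi]\ge0$. A nonnegative distribution is a measure, so
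$$\tfrac12D\mathcal L(u)=\mu\ge0,\qquad\mu(\Omega)=0,\qquad\mu(\mathbb T)\le C. \tag{13}$$
Here $\mu(\Omega)=0$ because $\int v\,d\mu=\frac12D\mathcal L(u)[v]=0$. The total mass is $\frac12D\mathcal L(u)[1]$, which is bounded by (3) and (12).

Second, suppose that $|\varphi|$ is bounded by a multiple of $v$, and that $DG_\epsilon(u)[\varphi]=0$. Then $u_t\ge1$ for small $t$ of either sign, and $\tau'(0)=0$. The term $\tau''(0)D\mathcal L(u)[v]$ in the second derivative of $\mathcal L(u_t)$ vanishes, so
$$D^2\mathcal L(u)[\varphi,\varphi]\ge0. \tag{14}$$

### Step 3. The $C^{2,1}$ estimate

Write $a,b$ for $a_\epsilon,b_\epsilon$, and evaluate them and their partial derivatives at $(u,u')$. Put
$$k=u''+u,\qquad m=ak,\qquad P=\tfrac12(a_pk^2-\lambda b_p),\qquad R=\tfrac12(a_uk^2-\lambda b_u).$$
Then $m,P,R$ are bounded in $L^1$, and (13) reads
$$(m'-P)'=\mu-m-R \tag{15}$$
in distributions. The right side has bounded mass, and $m'-P$ has bounded mean. Therefore
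$$\|m'-P\|_{L^\infty}\le C .$$

It follows that $m'$ is bounded in $L^1$. So $m$, and with it $k$, $u''$ and $P$, are bounded in $L^\infty$. The same inequality now bounds $m'$ in $L^\infty$. Since $a\ge1$ has bounded Lipschitz norm, so does $k=m/a$. This proves
$$\|u\|_{C^{2,1}}\le C. \tag{16}$$

By (16), we have $a=1+O(\epsilon^2)$ in $W^{2,\infty}$, $P=-\lambda u'+O(\epsilon^2)$ in $W^{1,\infty}$, and $R=\lambda u+O(\epsilon^2)$ in $L^\infty$. On $\Omega$, where $\mu$ vanishes, (15) therefore gives
$$|u''''|\le C,\qquad L_\Lambda u=k''+\Lambda^2k=O(\epsilon^2)\qquad\text{a.e. in }\Omega. \tag{17}$$

### Step 4. There is only one fold

Suppose that $\Omega$ has two distinct components $I_1,I_2$. Since $v=v'=0$ at their endpoints, the functions $v_i=v\mathbf 1_{I_i}$ belong to $H^2$. Integrating by parts and using (16) and (17), we get
$$\|v_i\|_{H^2}^2=\int_{I_i}v\,(v''''-v''+v)\le C\int v_i .$$
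Likewise, since $L_\Lambda v=L_\Lambda u-\Lambda^2$,
$$(J_0-\lambda G_0)(v_i)=\int_{I_i}v\,L_\Lambda v=\big(-\Lambda^2+O(\epsilon^2)\big)\int v_i .$$
The functional $J_0-\lambda G_0$ is a quadratic form. So (3) and (12) give
$$\tfrac12D^2\mathcal L(u)[v_i,v_i]=(J_0-\lambda G_0)(v_i)+O(\epsilon^2)\|v_i\|_{H^2}^2\le\Big(-\frac12+C\epsilon^2\Big)\int v_i<0 .$$
The constants here do not depend on the length of $I_i$.

Also $D^2\mathcal L(u)[v_1,v_2]=0$, because $\mathcal L$ is the integral of a function of $(u,u',u'')$ and $I_1\cap I_2=\emptyset$. Thus $D^2\mathcal L(u)$ is negative definite on the plane spanned by $v_1$ and $v_2$. This plane contains some $\varphi\ne0$ with $DG_\epsilon(u)[\varphi]=0$, which contradicts (14).

Hence $\Omega$ is connected. After a translation of $x$, either $\Omega=(-s_\epsilon,s_\epsilon)$ with $0<s_\epsilon\le\pi$, or $\Omega=\mathbb T$. In the second case we set $s_\epsilon=\pi$.

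### Step 5. The length of the fold

Take any sequence $\epsilon\to0$ and any corresponding minimizers $u_\epsilon$, normalized as above. By (12) and (16), along a subsequence
$$u_\epsilon\to u_0\ \text{ in }C^2,\qquad\Lambda\to\Lambda_0,\qquad s_\epsilon\to s\in[0,\pi].$$
Then $u_0\ge1$, $G_0(u_0)=0$, and $u_0=1$ for $s<|x|\le\pi$. The constraint excludes $u_0\equiv1$, so $s>0$. By (12) and (5),
$$\Lambda_0^2=\frac{J_0(u_0)}{\int u_0}\ge\frac1{2\pi}\int u_0>1 .$$
Passing to the limit in (13), we see that $\mu_0:=L_{\Lambda_0}u_0$ is a nonnegative measure that vanishes on $(-s,s)$. Its mass is $\Lambda_0^2\int u_0>0$.

Since $L_{\Lambda_0}\cos x=0$, we have the torque balance
$$\int\cos x\,d\mu_0=0 .$$
If $s>\pi/2$, then $\cos x<0$ on the support of $\mu_0$, so the integral is negative. If $s=\pi/2$, it is again negative, because $\mu_0=\Lambda_0^2\,dx$ on $\{\pi/2<|x|\le\pi\}$. Hence $s<\pi/2$.

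So $u_0$ is a profile with parameters $(s,\Lambda_0)$, and $J_0(u_0)\le J_0(U)$ by (11). The Lemma gives $u_0=U$ and $s=s_1$. The sequence was arbitrary, so $s_\epsilon\to s_1$ uniformly over all minimizers. In particular $\Omega\neq\mathbb T$ for small $\epsilon$.

Finally, (2) and (16) give $\|\theta'-1\|_{C^{1,1}}\le C\epsilon^2$. So $\theta$ is a diffeomorphism of $\mathbb T$, with a uniform $C^{2,1}$ bound on its inverse. The function $\alpha=\epsilon\,u\circ\theta^{-1}$ therefore satisfies $\|\alpha\|_{C^{2,1}}\le C\epsilon$. The set $I_\epsilon=\theta(\Omega)$ is an open interval, and
$$|I_\epsilon|=2s_\epsilon+O(\epsilon^2)\to2s_1=\ell_0\in(2.42,2.43).\qquad\blacksquare$$

## 5. Proof of Theorem B

We use polar coordinates $(r,\theta)$ on $B_1$, and write $L=|\log h|$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb T)}$. A cone $y=r\gamma(\theta)$ has $|D^2y|=|\gamma''+\gamma|/r$. So $\overline E_0(y)=\|\gamma''+\gamma\|^2$ whenever $y$ is an isometry and $\gamma\in W^{2,2}$.

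We also use the Gagliardo–Nirenberg inequality [N] on the disk:
$$\|f\|_{L^q(B_1)}\le C_q\|f\|_{L^2(B_1)}^{2/q}\|f\|_{W^{1,2}(B_1)}^{1-2/q},\qquad2\le q<\infty .$$

### Lower bound

Let $y^h\to y$ in $X$, and hence uniformly. We may pass to a subsequence along which $\overline E_h(y^h)$ tends to its lower limit $E$, and assume that $E<\infty$. Constants may now depend on $E$ and on the exponents chosen.

Put $\gamma^h=y^h(1,\cdot)$, $\gamma=y(1,\cdot)$ and $d=\operatorname{dist}(Dy^h,O(2,3))$. Since $|\nabla d|\le|D^2y^h|$, the energy bound gives
$$\|d\|_{L^2}\le ChL^{1/2},\qquad\|d\|_{W^{1,2}}\le CL^{1/2}.$$
In particular $Dy\in O(2,3)$ almost everywhere. By interpolation, $\|d\|_{L^q}\le Ch^{2/q}L^{1/2}$ for each $q\in[2,\infty)$.

Fix $\beta\in(0,1)$ and $q\in(2,2/\beta)$. For almost every $\theta$, the vector $\int_0^1y_r^h\,dr=\gamma^h$ has length one. Also $|y_r^h|\le1+d$, and $1/r\in L^{q/(q-1)}(B_1)$. Hence
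$$\begin{aligned}\delta_h:=\int_0^1\|y_r^h-\gamma^h\|^2\,dr&=\int_{B_1}\frac{|y_r^h|^2-1}{r}\le\int_{B_1}\frac{2d+d^2}{r}\\&\le C\big(\|d\|_{L^q}+\|d\|_{L^{2q}}^2\big)\le Ch^{2/q}L=o(h^\beta).\end{aligned}\tag{18}$$
Integrating along rays and using Cauchy–Schwarz, we get
$$\|r^{-1}y^h(r,\cdot)-\gamma^h\|^2\le\delta_h/r\qquad(0<r\le1). \tag{19}$$
Thus $y=r\gamma(\theta)$ is a one-homogeneous isometry.

Now average over $r\in[h^\beta,1]$ with respect to the probability measure $dr/(\beta Lr)$, and denote this average by $\langle\cdot\rangle$. By (18) and (19), both $\langle y^h_r\rangle$ and $\langle y^h/r\rangle$ tend to $\gamma$ in $L^2(\mathbb T)$. So, with $e_\theta=(-\sin\theta,\cos\theta)$,
$$K_h:=\big\langle r\,D^2y^h[e_\theta,e_\theta]\big\rangle=\langle y^h/r\rangle''+\langle y_r^h\rangle\ \longrightarrow\ \gamma''+\gamma$$
in distributions. On the other hand, Jensen's inequality gives
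$$\|K_h\|^2\le\frac1{\beta L}\int_{B_1}|D^2y^h|^2\le\frac1\beta\,\overline E_h(y^h).$$
Hence $\gamma\in W^{2,2}$ and $\overline E_0(y)=\|\gamma''+\gamma\|^2\le E/\beta$. Letting $\beta\to1$ proves the lower bound, on $X$ and therefore on $X_\epsilon$.

### Upper bound

We may assume that $\overline E_0(y)<\infty$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$, and set $y^h=\chi(r/h)\,y$.

By scaling, the disk $B_h$ contributes a constant multiple of $1/L$ to $\overline E_h(y^h)$. The annulus $B_1\setminus B_h$ contributes exactly $\|\gamma''+\gamma\|^2$. So $\overline E_h(y^h)\to\overline E_0(y)$.

The maps $y^h$ are uniformly Lipschitz and agree with $y$ outside $B_h$, so $y^h\to y$ in $X$. Finally, $y^h(B_1)\subset y(B_1)$ by homogeneity, so $y^h\in X_\epsilon$ whenever $y\in X_\epsilon$. $\blacksquare$
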